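# *On the information retained by closed coarse variables*

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a generic autonomous system, Hölder continuous coarse variables that obey a smooth closed ODE on a chaotic attractor are shown either to be constant or to determine the fine state almost surely. Without genericity, the information they can discard is bounded by the multiplicities of the periods of closed orbits. Time averages and delay variables are no exception.

## 1. Introduction

This paper asks how much of a chaotic fine dynamics can be discarded by coarse variables that evolve autonomously. Acharya [1] proposed two ways of finding such variables. One adds delayed copies of time averages until the list closes. The other solves a first-order PDE for the coarse variable. The argument in [1] is formal. It anticipates that time averages, being special observables, will have a closed dynamics of lower dimension than the fine one. Slow variables and their computation were pursued further in [2,3].

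Enough delays of a *typical* observable reconstruct the state [4,5]. Barański, Gutman and Śpiewak [6] proved a converse. For a Lipschitz map with ergodic measure $\mu$, a prevalent Lipschitz observable cannot be almost surely predicted from fewer than $\dim_H\mu$ delays. Their theorem leaves exceptional observables open, and these are the ones sought in [1]. The closest result we know that covers a whole class of reductions is Jaoui's [7]. For an algebraic, mixing Anosov flow in dimension three, every rational factor of positive dimension has finite generic fibres. In contrast, merely measurable reductions are abundant [8].

The *principal result* here applies to every Hölder choice of coarse variables with a smooth closed equation, in every dimension and without uniform hyperbolicity. If at most $m$ hyperbolic closed orbits share a period, nonconstant variables of this kind determine the fine state almost surely up to $m$ possibilities (Theorem 1). Generically $m\le1$, and for generic mechanical potentials $m\le2$ (Theorem 2). Thus the exact reduction anticipated in [1] fails generically, for every observable and every averaging window. For Anosov flows we also obtain the full dimension bound with no regularity assumption on the coarse law (Theorem 3).

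Standard facts of smooth ergodic theory are quoted. Everything else is proved.

## 2. Background

The fine dynamics is

$$\frac{df}{dt}=H(f) \tag{1}$$

on a smooth $N$-dimensional manifold $M$, with flow $\phi_t$. The field $H$ is $C^{1,\beta}$, meaning that its derivative is locally $\beta$-Hölder. Let $A$ be a compact invariant set and $\mu$ an ergodic invariant probability measure on $A$. We assume that $\mu$ is *hyperbolic*, so that exactly one Lyapunov exponent is zero, and that it is not carried by an equilibrium or a periodic orbit. The set $A$ may contain equilibria. We require one of the following conditions.

- **(A1)** $A$ contains every complete orbit that stays in some fixed neighbourhood of $A$.
- **(A2)** For $\mu$-almost every $f$, the set $A$ contains the unstable manifold $W^u(f)$, which consists of the points whose backward trajectories approach that of $f$ exponentially.

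Attractors, horseshoes and compact $A=M$ satisfy (A1). Supports of SRB measures satisfy (A2).

A *closed description* is an $\alpha$-Hölder map $\Pi:A\to\mathbb R^k$ together with a $C^{1,\beta}$ vector field $Y$, with flow $\psi_t$, such that

$$\Pi\circ\phi_t=\psi_t\circ\Pi\quad\text{on }A. \tag{2}$$

Here $\alpha,\beta\in(0,1]$ and $k$ are arbitrary. The components of $\Pi$ may include instantaneous variables, time averages

$$c(f)=\frac1\tau\int_0^\tau\Lambda(\phi_sf)\,ds, \tag{3}$$

and delayed copies $c\circ\phi_s$. The adapted projections of [1] are the case $k=1$. We write $\zeta=\Pi_*\mu$, and $h$ for Kolmogorov–Sinai entropy per unit time.

Let $n(T)$ be the number of hyperbolic periodic orbits in $A$ with least period exactly $T$. Define

$$m=\sup_T n(T),\qquad \gamma=\limsup_{T\to\infty}\frac1T\log\Big(1+\sup_{S\le T}n(S)\Big). \tag{4}$$

Note that $m<\infty$ implies $\gamma=0$.

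We will use sections normal to a vector field, with size proportional to the speed, as is customary for flows with equilibria [9].

> *Lemma:* Let $V$ be a compactly supported $C^1$ field on Euclidean space, with flow $\Phi_t$. There are constants $c_0,C_0>0$ with the following property. If $V(x)\ne0$ and $|y-x|\le|V(x)|/C_0$, exactly one $\theta\in[-c_0,c_0]$ satisfies $\Phi_\theta y-x\perp V(x)$. The point $Q_xy:=\Phi_\theta y$ is not an equilibrium, and
> $$|Q_xy-x|\le C_0|y-x|,\qquad |\theta|+\|DQ_x(y)-\pi_x\|\le C_0\frac{|y-x|}{|V(x)|},$$
> where $\pi_x$ is the orthogonal projection onto $V(x)^\perp$.

*Proof.* Gronwall's inequality gives $|\Phi_sy-x|\le|y-x|+C|s||V(x)|$ for $|s|\le1$. For $c_0$ small and $C_0$ large it follows that $|V(\Phi_sy)-V(x)|\le|V(x)|/2$ when $|s|\le c_0$. The function $s\mapsto\langle\Phi_sy-x,V(x)\rangle/|V(x)|$ therefore has derivative at least $|V(x)|/2$. Its unique zero satisfies $|\theta|\le2|y-x|/|V(x)|$. Finally, $DQ_x(y)$ is $D\Phi_\theta(y)$ followed by the projection onto $V(x)^\perp$ along $V(Q_xy)$. The estimates follow. ∎

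## 3. Limits to autonomous coarse response: Multiplicity of periods

> *Theorem 1:* Let $(\Pi,Y)$ be a closed description with $\Pi$ nonconstant on $\operatorname{supp}\mu$.
>
> (a) If $m<\infty$, then $\Pi$ is at most $m$-to-one on a set of full $\mu$-measure.
>
> (b) In all cases, $h(\mu)-h(\zeta)\le\gamma$.

The idea is to take recurrent fine states with the same coarse state and close their orbits simultaneously. The resulting periodic orbits turn out to have *exactly* the same period. The closing step is Katok's [10] (see [11] for flows). The new step is the exact matching, which holds even if the coarse system has additional zero exponents.

### Normalization

We may assume that $M=\mathbb R^N$. Otherwise, embed $M$ in Euclidean space, let $p$ be the nearest-point projection, and extend $H$ by $x\mapsto H(p(x))-(x-p(x))$. The distance to $M$ then decays like $e^{-t}$. Complete orbits near $A$ therefore lie in $M$, and the added exponents equal $-1$.

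Cut off $H$ and $Y$ away from $A$ and $\Pi(A)$, so that both have compact support. Choose the unit of time so that $g=\phi_1$ is ergodic for $\mu$; all but countably many choices work [12]. This rescales both sides of (b) equally.

The ergodic measure $\zeta$ is not a point mass, so $Y\ne0$ almost everywhere. Likewise $H\ne0$ almost everywhere.

### Simultaneous closing

Given $K\subset A$ and $\kappa>0$, call an integer $L\ge1$ a *return time* of $f\in K$ if $g^Lf\in K$ and $|g^Lf-f|<\kappa$.

A word $w=(L_1,\dots,L_s)$ of return times defines a *periodic itinerary* $\iota:\mathbb Z\to\mathbb Z$ of period $|w|=\sum L_i$. Starting at $j=0$, it runs through $0,\dots,L_1-1$, then through $0,\dots,L_2-1$, and so on. Each run is called a *letter*. Put

$$f_j=g^{\iota(j)}f,\qquad z_j=\Pi f_j,\qquad d_j=\operatorname{dist}(j,\iota^{-1}(0)).$$

> *Proposition:* There is $b>0$, and there are compact sets $K$ of measure arbitrarily close to one, each with a $\kappa>0$, such that the following holds. To every $f\in K$ and every word $w$ of its return times belong a solution $F$ of (1) and times $t_j$, with $t_0=0$, having these properties.
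>
> (i) $F$ has period $S=t_{|w|}$. Its orbit is hyperbolic and lies in $A$, and $\Pi\circ F$ is nonconstant.
>
> (ii) $|F(t_j)-f_j|\le e^{-bd_j}$. The sum of $|t_{j+1}-t_j-1|$ over any one letter is at most $1/2$.
>
> (iii) Suppose $f'\in K$, $\Pi f'=\Pi f$, and $w$ also consists of return times of $f'$. Then $f'$ yields the same times $t_j$, and $\Pi\circ F'=\Pi\circ F$.
>
> (iv) Given $f$, a return time $L_0$ and $\eta>0$, there is $i_0$ with the following property for every word. If all indices within $i_0$ of $j$ belong to letters of length $L_0$, then $F([t_j,t_{j+1}])$ lies within distance less than $\eta$ of the orbit belonging to the word $(L_0)$.

*Proof.* In this proof $C$ denotes constants depending only on $H$, $Y$ and $\Pi$.

**Step 1: charts.** Choose $\lambda\in(0,1)$ so that every nonzero exponent of $\mu$ and of $\zeta$ has modulus greater than $2\lambda$. Set $a=\lambda/2$ and $b=\alpha a/2$. Choose $\varepsilon>0$ with

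$$4\varepsilon<\beta b,\qquad \vartheta:=(e^{-\lambda}+2\varepsilon)e^a<1,\qquad q:=e^\varepsilon+\varepsilon<\min(e^b,e^\lambda-\varepsilon). \tag{5}$$

The normal cocycle $\pi_{gf}Dg(f):H(f)^\perp\to H(gf)^\perp$ is bounded and has bounded inverse. Its exponents are those of the flow with one zero removed. The same holds for the coarse flow.

The Oseledets–Pesin reduction theorem [13] gives measurable linear charts that make such a cocycle block diagonal. The block of an exponent $\lambda_i$ has singular values in $[e^{\lambda_i-\varepsilon},e^{\lambda_i+\varepsilon}]$. The charts and their inverses grow subexponentially along almost every orbit. Denote the charts by

$$\chi_f:\mathbb R^{N-1}\to H(f)^\perp,\qquad \bar\chi_z:\mathbb R^{k-1}\to Y(z)^\perp.$$

Group the fine blocks into negative and positive exponents, $B=B^s\oplus B^u$. Group the coarse blocks into nonpositive and positive exponents, $\bar B=\bar B^-\oplus\bar B^+$. Then

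$$\|B^s\|,\ \|(B^u)^{-1}\|,\ \|(\bar B^+)^{-1}\|\le e^{-\lambda},\qquad \|\bar B^-\|\le e^\varepsilon. \tag{6}$$

In each chart we use the maximum of the Euclidean norms of the two components.

The function $\log|H|$ has bounded increments under $g$. By Birkhoff's theorem and recurrence, $\log|H(g^jf)|=o(|j|)$ almost everywhere, and similarly for $Y$. Let $\ell^*(f)$ be the maximum of $1$, $\|\chi_f^{\pm1}\|$, $\|\bar\chi_{\Pi f}^{\pm1}\|$, $1/|H(f)|$ and $1/|Y(\Pi f)|$. Then

$$\ell(f)=\sup_je^{-\varepsilon|j|}\ell^*(g^jf)$$

is finite almost everywhere, and $\ell(g^{\pm1}f)\le e^\varepsilon\ell(f)$.

By Lusin's theorem, choose a compact $K$ of measure as close to one as desired on which $\ell\le\ell_0$, and on which $\chi_f^{-1}\pi_f$ and $\bar\chi_{\Pi f}^{-1}\pi_{\Pi f}$ are continuous. In case (A2), also require $W^u(f)\subset A$ on $K$.

Besides the periodic itinerary, we use the *open itinerary*. It is the same for $j\ge0$ and has $\iota(j)=j$ for $j<0$. Every letter starts and ends in $K$, so for both itineraries

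$$\ell(f_j)\le\ell_j:=\ell_0e^{\varepsilon d_j}.$$

We have $f_{j+1}=gf_j$ except at the last index of a letter, which we call a *jump*. At a jump, $d_j\le1$ and $|gf_j-f_{j+1}|<\kappa$.

The section-to-section maps in the fine charts are

$$G_j(\xi)=\chi_{f_{j+1}}^{-1}\Big(Q_{f_{j+1}}\,g(f_j+\chi_{f_j}\xi)-f_{j+1}\Big).$$

Define $\bar G_j$ in the same way from $z_j$, $\psi_1$ and $\bar\chi$. Let $B_j$ and $\bar B_j$ be the block matrices at $f_j$ and $z_j$. Put $r_j=\delta e^{-bd_j}$.

For $\delta$ and $\kappa$ small, the Lemma shows that these maps are defined on the ball of radius $r_j$. With the Hölder continuity of $Dg$ and $D\psi_1$, it gives on this ball

$$\|DG_j-B_j\|,\ \|D\bar G_j-\bar B_j\|\le C\ell_j^4r_j^\beta+o(1).$$

The term $o(1)$ occurs only at jumps. It tends to zero with $\kappa$, uniformly, by continuity on $K$. By (5), $\ell_j^4r_j^\beta\le\ell_0^4\delta^\beta$. We may therefore fix $\delta$ so that, for all small $\kappa$,

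$$R_j:=G_j-B_j\ \text{ and }\ \bar G_j-\bar B_j\ \text{ are $\varepsilon$-Lipschitz on the ball of radius } r_j. \tag{7}$$

We also take $3\delta$ smaller than the coarse constant $c_0$, and require $8\delta/(1-e^{-b})\le1/2$.

**Step 2: fine shadowing.** Put $\rho_j=\delta_1e^{-ad_j}$, where $\delta_1<\delta$ will be chosen small. Then take $\kappa\le\delta_1$ small enough that $\|R_j(0)\|\le\varepsilon\rho_j$. This is possible because $R_j(0)=0$ away from jumps.

On sequences with $\|\xi_j\|\le\rho_j$, define

$$(\mathcal T\xi)_j^s=B^s_{j-1}\xi^s_{j-1}+R^s_{j-1}(\xi_{j-1}),\qquad (\mathcal T\xi)_j^u=(B_j^u)^{-1}\big(\xi^u_{j+1}-R_j^u(\xi_j)\big).$$

Since $\rho_{j\pm1}\le e^a\rho_j$, (5)–(7) give $\|(\mathcal T\xi)_j\|\le\vartheta\rho_j$ and

$$\|(\mathcal T\xi-\mathcal T\xi')_j\|\le\vartheta\max_{|i-j|\le1}\|\xi_i-\xi_i'\|. \tag{8}$$

Thus there is a unique such sequence with $\xi_{j+1}=G_j(\xi_j)$. It is periodic if the itinerary is periodic.

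Iterating (8) gives a locality property. If two itineraries for $f$ agree within distance $i$ of an index, possibly after a shift, their solutions there differ by at most $2\delta_1\vartheta^i$. In particular, the periodic solution is the limit of the open one shifted by large multiples of $|w|$.

The points $X_j=f_j+\chi_{f_j}\xi_j$ lie on a single orbit:

$$X_{j+1}=\phi_{1+\sigma_j}X_j,\qquad |X_j-f_j|\le\ell_j\rho_j,\qquad |\sigma_j|\le C\ell_j^2\rho_j.$$

For small $\delta_1$, this orbit stays as close to $A$ as we wish. Under (A1), it therefore lies in $A$.

Under (A2), consider the open itinerary first. As $j\to-\infty$, both $X_j-g^jf$ and $\sigma_j$ decay exponentially. A time translate of $X_0$ therefore belongs to $W^u(f)\subset A$. The periodic orbit lies in $A$ by passage to the limit.

A solution of $v_{j+1}=DG_j(\xi_j)v_j$ satisfies $\|v_j\|\le\vartheta\max_{|i-j|\le1}\|v_i\|$, as in (8). There is thus no nonzero bounded solution, and the periodic orbit is hyperbolic.

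**Step 3: passage to coarse sections.** Hölder continuity gives $|\Pi X_j-z_j|\le C\ell_j\rho_j^\alpha$. Using the Lemma, put

$$U_j=Q_{z_j}(\Pi X_j)=\psi_{\theta_j}\Pi X_j,\qquad \omega_j=\bar\chi_{z_j}^{-1}(U_j-z_j).$$

Since $\alpha a=2b$ and $2\varepsilon<b$, a sufficiently small $\delta_1$ gives

$$|\sigma_j|+|\theta_j|+\|\omega_j\|+|\phi_{\theta_j}X_j-f_j|\le C\ell_j^2\rho_j^\alpha\le r_j. \tag{9}$$

Define $F$ and $t_j$ by

$$F(t_j)=\phi_{\theta_j}X_j,\qquad t_0=0,\qquad t_{j+1}-t_j=1+\sigma_j+\theta_{j+1}-\theta_j.$$

Then $\Pi F(t_j)=U_j$, which is not an equilibrium, and $|t_{j+1}-t_j-1|\le4r_j$. For the periodic itinerary this proves (i) and (ii). Property (iv) follows from locality and continuity of the flow.

By (2), $U_{j+1}$ is obtained from $\psi_1U_j$ by flowing for a time of modulus at most $3\delta$. Uniqueness in the Lemma now gives

$$\omega_{j+1}=\bar G_j(\omega_j). \tag{10}$$

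It also shows that $t_{j+1}-t_j$ is determined by $U_j$ and $z_{j+1}$.

**Step 4: exact matching.** Let $f'$ be as in (iii), and use the open itinerary. The points $z_j$, and hence the maps $\bar G_j$, are the same for $f$ and $f'$. By (6), (7) and (10), the difference $\Delta_j=\omega_j-\omega'_j$ satisfies

$$|\Delta^+_{j+1}|\ge e^\lambda|\Delta_j^+|-\varepsilon\|\Delta_j\|,\qquad |\Delta^-_{j+1}|\le q\|\Delta_j\|.$$

Suppose that $\Delta_j\ne0$ and $|\Delta_j^+|\ge|\Delta_j^-|$ for some $j$. By (5), this inequality persists at all later indices, and the norm grows by a factor of at least $q>1$ at each step. This contradicts (9).

Hence $\|\Delta_j\|=|\Delta_j^-|$ for all $j$, and so $\|\Delta_{j+1}\|\le q\|\Delta_j\|$. For $i>j$, (9) yields

$$\|\Delta_j\|\le q^i\|\Delta_{j-i}\|\le2\delta\,q^ie^{-b(i-j)}.$$

The right side tends to zero as $i\to\infty$, because $q<e^b$. Thus $U_j=U_j'$ for every $j$. This equality passes to the limit defining the periodic solutions. The times $t_j$ then agree too, which proves (iii). ∎

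### Proof of Theorem 1(a)

Disintegrate $\mu=\int\mu_z\,d\zeta(z)$ over $\Pi$. For each $t$, we have $(\phi_t)_*\mu_z=\mu_{\psi_tz}$ almost everywhere.

We first check that distinct points drawn independently from $\mu_z$ almost surely lie on distinct orbits. If $\zeta$ is not carried by a periodic orbit, almost every $z$ is nonperiodic, so an orbit meets its fibre at most once.

If $\zeta$ is carried by an orbit of period $T$, then $\phi_T$ preserves $\mu_z$. Every atom of $\mu_z$ is then a periodic point. Periodic points are $\mu$-null, so

$$\zeta\text{ periodic}\quad\Longrightarrow\quad\mu_z\text{ has no atoms for almost every }z. \tag{11}$$

Each orbit meets the fibre in a countable set, so the assertion holds in this case also.

It suffices to show that almost every $\mu_z$ is carried by at most $m$ points. Suppose not. The invariant measure

$$\nu=\int\mu_z^{\otimes(m+1)}\,d\zeta(z)$$

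then gives positive mass to tuples lying on pairwise distinct nonperiodic orbits. Take $\mu(K)$ so close to one that such tuples in $K^{m+1}$ still have positive mass.

Poincaré recurrence supplies one such tuple $f^0,\dots,f^m\in K$, with a common coarse state. It also supplies an infinite set $\mathcal L$ of common return times along which $g^Lf^i\to f^i$ for each $i$.

We must produce $m+1$ *distinct* orbits with the same *least* period. To do so we insert a long repeated block, a device used to control least periods in [14].

Fix $L_0\in\mathcal L$. Let $O$ be the union of the periodic orbits obtained from $f^0,\dots,f^m$ with the word $(L_0)$. Set $3\eta=\min_i\operatorname{dist}(f^i,O)>0$. For $L\in\mathcal L$, apply the Proposition to the word

$$(L,L_0,\dots,L_0).$$

We obtain solutions $F^i$ with common times $t_j$ and a common period $S$. Let

$$E^i=\{t:\operatorname{dist}(F^i(t),O)\ge\eta\}.$$

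By (ii) and (iv), there is a constant $C_1$, independent of $L$ and of the number of repetitions, such that

$$E^i\subset[-C_1,L+C_1]+S\mathbb Z.$$

Fix $j_1\in\mathcal L$ with $e^{-bj_1}<\eta$ and $|g^{j_1}f^i-f^i|<\eta$ for all $i$. If $L\ge2j_1$, then (ii) gives $t_{j_1}\in E^i$. Enlarge $C_1$ to exceed $j_1+1$, so that $E^i$ meets $[0,C_1]$.

For each $L$, use enough repetitions that $S>2(L+2C_1)$. Modulo $S$, the complement of $E^i$ has exactly one component longer than $S/2$. Its right endpoint $e^i$ can be taken in $[-C_1,C_1]$.

Every period of $F^i$ preserves $e^i+S\mathbb Z$, so $S$ is its least period. By the definition of $m$, two of the solutions trace the same orbit:

$$F^{i'}(t)=F^i(t+s),\qquad i\ne i'.$$

Necessarily $s\equiv e^i-e^{i'}\pmod S$, so we may take $|s|\le2C_1$. For $0\le j\le L/2$, (ii) then gives

$$|g^jf^{i'}-\phi_sg^jf^i|\le C_2e^{-bj},$$

with $C_2$ independent of $L$ and $j$.

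Let $L\to\infty$ along a subsequence on which $i,i'$ are fixed and $s\to s_*$. Then let $j\to\infty$ in $\mathcal L$. We obtain $f^{i'}=\phi_{s_*}f^i$, a contradiction. ∎

### Proof of Theorem 1(b)

Let $0<h'<h(\mu)-h(\zeta)$. By the Abramov–Rokhlin formula, every sufficiently fine cubical grid partition $\mathcal P$ has entropy rate greater than $h'$ conditionally on $\Pi$. Write $\mathcal P^T=\bigvee_{j=0}^{T-1}g^{-j}\mathcal P$. The conditional Shannon–McMillan–Breiman theorem [15] gives, for almost every $f$,

$$\mu_{\Pi f}(\mathcal P^T(f))\le e^{-h'T}\quad\text{for all large }T. \tag{12}$$

Averaging over translations of the grid, we can arrange that $\sum_{j\ge0}\mu\{\operatorname{dist}(\cdot,\partial\mathcal P)<e^{-bj/2}\}<\infty$. The Borel–Cantelli lemma then gives, almost everywhere,

$$\operatorname{dist}(g^jf,\partial\mathcal P)\ge e^{-b|j|/2}\quad\text{for all large }|j|. \tag{13}$$

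Choose $W\subset K$, of positive measure and diameter less than $\kappa$, on which the thresholds in (12) and (13) are uniform. Constants below do not depend on $T$.

For infinitely many $T$, we have $\mu(W\cap g^{-T}W)\ge\mu(W)^2/2$. For each such $T$, some $\mu_z$ satisfies the same inequality. By (12), the set $W\cap g^{-T}W\cap\Pi^{-1}z$ contains at least $e^{h'T}/C$ points in distinct atoms of $\mathcal P^T$.

Apply the Proposition to these points with the word $(T)$. All the resulting solutions have the same period $S\le T+1$, the same times $t_j$, and the same nonconstant coarse trajectory. The least period of that trajectory is at least $2\pi/\operatorname{Lip}Y$ [16].

If two points $f,f'$ yield the same $F(0)$, then (ii) gives

$$|g^jf-g^jf'|\le2e^{-b\min(j,T-j)},\qquad0\le j<T.$$

Apply (13) at $f$ and at $g^Tf$. It shows that $g^jf$ and $g^jf'$ lie in the same element of $\mathcal P$, except for $j$ within a bounded distance of $0$ or $T$. Thus only boundedly many of our points yield any given $F(0)$.

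Each resulting orbit contains at most $CT$ points over the common coarse state $\Pi F(0)$. Its least period is a multiple of the coarse least period, which leaves at most $CT$ possible values. Some least period $S'\le T+1$ therefore has

$$n(S')\ge e^{h'T}/(CT^2).$$

Hence $\gamma\ge h'$. ∎

## 4. Limits to autonomous coarse response: Generic fine systems

The next statement shows that small $m$ is typical. Its proof is a standard Baire argument, in the spirit of the bumpy metric theorem [17]. Function spaces carry their compact-open $C^r$ topologies.

> *Theorem 2:* (a) Let $2\le r\le\infty$. For a residual set of $C^r$ fields $H$, we have $m\le1$ for every $A$. The same holds for a residual set of positive $C^r$ multiples of any fixed $C^r$ field. For these systems, *every* closed description is either almost surely constant or almost surely one-to-one, for *every* pair $(A,\mu)$ as in Section 2.
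>
> (b) Fix a Riemannian configuration manifold and an energy $E$. For a residual set of $C^\infty$ potentials $V$, the flow on the regular part of the level $\frac12|p|^2+V(x)=E$ has $m\le2$ for every $A$.

*Proof.* By the implicit function theorem, a hyperbolic periodic orbit has a locally unique continuation under perturbation, with continuous least period. In (b), the continuation is taken at fixed energy. The triples (system, hyperbolic periodic point, least period) form a separable metric space. Countably many local continuations therefore cover them all.

Fix two continuations, with periods $T_1$ and $T_2$. Consider the open set of systems for which both are defined and the orbits are distinct. In (b), require also that they are not time reversals of each other. Within this set, $\{T_1=T_2\}$ is closed. By Baire's theorem, it suffices to show that it has empty interior.

In (a), slow the field slightly near a point of the first orbit, away from the second. This increases $T_1$ and leaves $T_2$ unchanged.

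In (b), speed is determined by position. Two configuration curves that are tangent at a point of positive speed thus coincide, up to a time shift and reversal. Other intersections at positive speed are isolated. Hence the first curve has a short arc of positive speed with a neighbourhood meeting the two curves only in that arc.

A curve with curvature vector $\mathbf k$, traversed at speed $\sqrt{2(E-V)}>0$, is a trajectory precisely when

$$2(E-V)\mathbf k=-\nabla^\perp V.$$

Choose $W$ supported in the above neighbourhood, nonnegative and not identically zero on the arc, with $\nabla^\perp W=2W\mathbf k$ there. In tubular coordinates $(s,y)$, a cutoff of $W_0(s)(1+2\langle\mathbf k(s),y\rangle)$ does this, where $W_0$ is a bump function.

For small $\epsilon>0$, the first curve remains a trajectory of $V+\epsilon W$ at energy $E$, and its period is strictly larger. The second trajectory is unchanged.

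The last assertion of (a) follows from Theorem 1. ∎

*Remark:* Both bounds in Theorem 1 are attained. The argument above gives a time change of the geodesic flow of a closed hyperbolic surface with pairwise incommensurable periods. Its lift to a connected $d$-fold cover has $m\le d$. The covering map, followed by an embedding, is a $d$-to-one closed description.

For (b), take the unit-time suspension of a hyperbolic toral automorphism, with Lebesgue measure. Projection onto the circle discards all the entropy, and this entropy equals $\gamma$.

Some regularity of $\Pi$ is also necessary. Every ergodic flow of positive entropy has Bernoulli flows of arbitrarily small entropy as measurable factors. These are isomorphic to slowed geodesic flows on a hyperbolic surface [8].

## 5. Limits to autonomous coarse response: Time averages and delay variables

We now return to the procedure of [1]. An SRB measure has a positive exponent and absolutely continuous conditional measures on unstable manifolds. For $C^2$ systems these conditional measures are equivalent to leaf volume, and the entropy is the sum of the positive exponents [18]. In particular, a set of full measure has full leaf volume in almost every $W^u(f)$. An absolutely continuous hyperbolic measure is SRB in both directions of time [13].

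> *Corollary:* Let $H$ be $C^2$, let $\mu$ be SRB with $u$ positive exponents, and let $A=\operatorname{supp}\mu$. Suppose $m<\infty$. Put $k_*=N$ if $\mu$ is absolutely continuous, and $k_*=u+2$ otherwise.
>
> (a) If $\Lambda$ is Hölder and nonconstant on $A$, then its average (3) is nonconstant on $A$ for every $\tau>0$. Theorem 1 therefore applies to every closed description containing this average.
>
> (b) A closed description with $\Pi$ nonconstant on $A$ and $C^1$ near $A$ retains all positive Lyapunov exponents, and has $k\ge k_*$.
>
> (c) Fix $k<k_*$, a bound $R$ and a neighbourhood of $A$. There is $\epsilon_R>0$ such that
> $$\|D\Pi\,H-Y\circ\Pi\|_{L^2(\mu)}\ge\epsilon_R$$
> whenever $\Pi$, on that neighbourhood, and $Y$ have $C^{1,\beta}$ norms at most $R$, and $\Pi$ has variance at least one.

*Proof.* (a) We may take $\Lambda$ scalar. If $c$ is constant, differentiating along the flow gives $\Lambda\circ\phi_\tau=\Lambda$. For an integer $n\ne0$, the Hölder function

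$$\Lambda_n(f)=\int_0^\tau e^{-2\pi ins/\tau}\Lambda(\phi_sf)\,ds$$

then satisfies $\Lambda_n\circ\phi_t=e^{2\pi int/\tau}\Lambda_n$. By ergodicity, its modulus is constant on $A$.

If that constant were nonzero, $\Lambda_n$ would give a closed description with periodic $\zeta$. By (11), this contradicts Theorem 1(a). All these Fourier coefficients therefore vanish. Thus $\Lambda$ is invariant, and hence constant on $A$.

(b) Let $E^u$ be the unstable bundle. Differentiating (2) along unstable manifolds shows that the rank of $D\Pi|_{E^u}$ is invariant. It therefore equals a constant $r$ almost everywhere.

On a typical leaf, the rank equals $r$ almost everywhere in leaf volume. By lower semicontinuity, it is at most $r$ on the whole leaf and equals $r$ near a typical point.

If $r<u$, the constant rank theorem and Fubini's theorem show that every set of full leaf volume has infinitely many points in some fibre of $\Pi$. This contradicts Theorem 1(a). Hence $D\Pi$ is injective on $E^u$.

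Almost every orbit returns infinitely often, in both directions of time, to a set on which this injection is uniformly bounded below. Consequently, $D\Pi$ maps each unstable Oseledets space into the coarse space with the same exponent.

The coarse flow also has a zero exponent, along $Y$. Since $h(\zeta)=h(\mu)>0$, Ruelle's inequality for the reversed flow gives it a negative exponent as well. Thus $k\ge u+2$.

If $\mu$ is absolutely continuous, apply the same argument to the stable bundle. The images of the stable, flow and unstable directions lie in independent Oseledets subspaces. Hence $D\Pi$ is injective and $k\ge N$.

(c) Otherwise, the Arzelà–Ascoli theorem gives a limiting pair with the same regularity and with variance at least one. It satisfies $D\Pi\,H=Y\circ\Pi$ on $A$, which contradicts (b). ∎

It is suggested in [1] that a nowhere differentiable reconstruction might still allow very few variables. For Anosov flows this too can be excluded. The maximal rank argument below comes from observability theory [19]; a related construction of smooth factors appears in [20].

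> *Theorem 3:* Let $H$ generate a $C^\infty$ transitive Anosov flow on a closed connected manifold $M$, with $\gamma=0$ for $A=M$. Let $c$ be any nonconstant $C^\infty$ function. If a continuous map $\Pi:M\to\mathbb R^k$ determines the future of $c$, in the sense that
> $$\Pi f=\Pi f'\quad\Longrightarrow\quad c(\phi_tf)=c(\phi_tf')\ \text{ for all }t\ge0,$$
> then $k\ge N$.

When $m<\infty$, part (a) of the Corollary, applied to the fully supported SRB measure, allows $c$ to be any time average of any nonconstant smooth $\Lambda$.

*Proof.* Let $r\ge1$ be the maximum over $f$ of the dimension of the span of $\{d(c\circ\phi_t)(f):t\in\mathbb R\}$. Choose

$$G=(c\circ\phi_{s_1},\dots,c\circ\phi_{s_r})$$

with rank $r$ at some point. After composing with the flow, we may assume that all $s_i\ge0$.

If $r=N$, then $G$ is injective on an open set, and so is $\Pi$. Invariance of domain gives $k\ge N$.

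Suppose $r<N$. By Sard's theorem and compactness, $G(M)$ contains a nonempty open set $D$ of regular values. On $G^{-1}D$, maximality of $r$ puts every $d(c\circ\phi_t)$ in the span of the components of $DG$. Every $c\circ\phi_t$ is thus constant on each connected component of a fibre over $D$.

By transitivity, the points along whose orbits $c$ is nonconstant form a dense open set. Periodic points are dense. Choose a periodic point $p\in G^{-1}D$ in this set, with period $T$.

Let $Z$ be the component of $G^{-1}(G(p))$ through $p$. It is a closed manifold of positive dimension. All its points have the same nonconstant signal $t\mapsto c(\phi_tp)$; let $T_0$ be the least period of this signal.

The connected sets $\phi_{\pm T}Z$ contain $p$, and $G$ is constant on each. Hence $\phi_TZ=Z$. The field $H$ is nowhere tangent to $Z$, since tangency would make the signal constant. By the Anosov property, every nonzero tangent vector to $Z$ has an unbounded two-sided orbit under $D\phi_T$.

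A diffeomorphism of a closed manifold with this property is expansive and satisfies Axiom A [21]. An expansive homeomorphism of a compact space of positive dimension has positive topological entropy [22]. For Axiom A diffeomorphisms, that entropy is the upper exponential growth rate of the number of periodic points [23]. There is therefore $h_0>0$ such that $\phi_{nT}$ has at least $e^{h_0n}$ fixed points in $Z$, for infinitely many $n$.

Visits of an orbit to $Z$ differ by multiples of $T_0$. Each orbit through these fixed points thus meets $Z$ in at most $nT/T_0$ points, and there are at most $nT/T_0$ possible least periods. It follows that $\gamma\ge h_0/T>0$, a contradiction. ∎

*Remark:* These results concern deterministic closure. They do not exclude stochastic coarse laws, or the limiting equations for slow variables in [2]. Part (c) of the Corollary leaves room for approximations whose norms grow as their error decreases. Theorem 1 does not treat fine measures with additional zero exponents. It also requires a smooth coarse law, which the result for typical observables in [6] does not. Finally, Theorem 2(b) covers atomic chains with generic potentials, but does not decide whether the particular Frenkel–Kontorova chain discussed in [1] has finite $m$.
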